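\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sym}[1]{\langle #1\rangle}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Pyr}{Pyr}

\title[Equidecomposability of Rational Polygons and Polytopes]{Discrete Equidecomposability of Rational Polygons and Polytopes}
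\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turner and Wu found Ehrhart-equivalent rational triangles that are not discretely equidecomposable with finitely many rational pieces. We determine all obstructions in the plane. Besides the Ehrhart quasi-polynomial and the edge weights there are two: modular symbols attached to the vertices, and a condition at the denominators that the polygons omit. Discrete equidecomposability of rational polygons is therefore decidable, and irrational cuts never help. The vertex symbols also give a triangle that disproves the period collapse conjecture of Haase--McAllister. In every dimension $n\ge2$, we show that full-dimensional rational polytopes are Ehrhart equivalent if and only if they are equidecomposable with countably many rational pieces, which proves a conjecture of Turner and Wu for such polytopes. This is also equivalent to finite equidecomposability of their iterated lattice pyramids.
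\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We begin with the background from Ehrhart theory and the definition of discrete equidecomposability. We then state the questions we answer, our results, and the plan of the paper.

\subsection{Ehrhart Theory}

Throughout, $n\ge 2$. An \emph{open simplex} is the relative interior of a simplex of any dimension. A \emph{polyhedral set} in $\R^n$ is a finite union of open simplices with rational vertices. A \emph{rational polytope} is a nonempty finite union of closed $n$-dimensional rational simplices. Thus polytopes are full-dimensional, but they need not be convex. For $n=2$ we call them \emph{rational polygons}.

The \emph{Ehrhart function} of a polyhedral set $A$ is
\[
\ehr_A(t)=|tA\cap\Z^n|,\qquad t\in\N=\{1,2,\dots\}.
\]
Two sets with the same Ehrhart function are \emph{Ehrhart equivalent}. By Ehrhart's theorem (see \cite{beck}), if $A$ has a decomposition into open simplices with vertices in $\mathcal L_N=\frac1N\Z^n$, then $\ehr_A$ is a quasi-polynomial of period $N$.

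The smallest period can be less than the smallest such $N$, and it can even be $1$ for a non-integral polygon \cite{woods}. This is called \emph{period collapse}. A common way to establish it is to cut the polygon and rearrange the pieces into integral ones; see \cite{haase} and, recently, \cite{lis}.

\subsection{Discrete Equidecomposability}

The rearrangements use the affine unimodular group $G=GL_n(\Z)\ltimes\Z^n$, whose elements we call \emph{$G$-maps}.

\begin{definition}[discrete equidecomposability]
Sets $A,B\subset\R^n$ are \emph{discretely equidecomposable} if
\[
A=\bigsqcup_i T_i\quad\text{and}\quad B=\bigsqcup_i g_i(T_i)
\]
for finitely many open simplices $T_i$ and $G$-maps $g_i$. The $T_i$ may have irrational vertices. If they can be taken rational, we write $A\sim B$. If we allow countably many rational $T_i$, we say that $A$ and $B$ are \emph{countably equidecomposable}.
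\end{definition}

Each of these relations implies Ehrhart equivalence, because $G$ preserves every lattice $\mathcal L_t$. Haase and McAllister \cite[Question 4.1]{haase} asked about the converse. For convex lattice polytopes it is true. This is due to Greenberg \cite{greenberg} for $n=2$, to Erbe, Haase and Santos \cite{ehs} for $n=3$, and to Liu, Tang and Tao \cite{ltt} in general.

For rational polygons, Turner and Wu \cite{tw} used a system of edge weights to find Ehrhart-equivalent triangles with $P\not\sim Q$. They also showed that these triangles become countably equidecomposable once an edge is removed from each. Their sequel \cite{tw2} characterizes $P\sim Q$ by the Ehrhart function, the edge weights, and a third condition that involves infinitely many checks.

\subsection{Results}

The papers \cite{haase,tw,tw2} leave the following questions open.

\begin{question}\label{q:dehn}
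Is there a complete Dehn-type invariant for discrete equidecomposability \cite[Section 4]{haase}? For polygons, can the relation be decided by a finite procedure, as conjectured in \cite{tw2}? Do irrational pieces make a difference \cite[Section 5]{tw}?
\end{question}

We answer all three parts for polygons. Section \ref{sec:inv} defines the \emph{edge weights} $E(P)$, which combine the weights of \cite{tw,tw2}, and new \emph{vertex symbols} $V_M(P)$ for $M\ge3$. The symbol $V_M(P)$ is a sum of modular symbols of level $M$, one for each vertex of denominator $M$.

One more ingredient is needed. A \emph{step function} on $\T=\R^2/\Z^2$ is an integer combination of functions $\chi_T(p)=|T\cap(p+\Z^2)|$, where the $T$ are triangles with real vertices. We identify step functions that agree almost everywhere. Let $\Gamma_{12}\subset GL_2(\Z)$ consist of the twelve maps that permute the numbers $x$, $y$, $-x-y$ and possibly negate all three. Put $F_A=\sum_{g\in\Gamma_{12}}\chi_A\circ g$, where $\chi_A$ is defined like $\chi_T$. The \emph{three-term equation} for $P$ and $Q$ asks for a step function $\varphi$ with
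\begin{equation}\label{eq:three}
\begin{gathered}
\varphi(x,y)=\varphi(y,x)=-\varphi(-x,y),\\
\varphi(x,y)+\varphi(y,-x-y)+\varphi(-x-y,x)=F_P(x,y)-F_Q(x,y).
\end{gathered}
\end{equation}

\begin{theorem}[Main Result 1]\label{thm:main1}
Rational polygons $P$ and $Q$ are discretely equidecomposable if and only if $P\sim Q$, and this holds if and only if
\begin{enumerate}
\item[(i)] $\ehr_P=\ehr_Q$,
\item[(ii)] $E(P)=E(Q)$,
\item[(iii)] $V_M(P)=V_M(Q)$ for all $M\geq 3$, and
\item[(iv)] the solution $\varphi$ of \eqref{eq:three} vanishes near every rational point whose denominator is not that of a point of $P$.
\end{enumerate}
Conditions {\rm(i)--(iii)} guarantee that $\varphi$ exists and is unique. All four conditions can be checked by a finite computation.
\end{theorem}

Condition (iv) is empty when $P$ has points of every denominator, for instance when $P$ contains a segment between two lattice points. We show by examples that neither (iii) nor (iv) can be dropped.

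\begin{question}\label{q:collapse}
If a convex rational polytope has a polynomial Ehrhart function, is it discretely equidecomposable with a disjoint union of open integral simplices?
\end{question}

Haase and McAllister conjectured that it is \cite[Conjecture 3.2]{haase}. The conjecture fails already for triangles.

\begin{theorem}[Main Result 2]\label{thm:main2}
The triangle
\[
\Delta=\Conv\bigl((0,0),(\tfrac1{11},0),(621,2090)\bigr)
\]
has $\ehr_\Delta(t)=95t^2+t+1$. It is not discretely equidecomposable with any disjoint union of open integral simplices.
\end{theorem}

\begin{question}\label{q:inf}
Does Ehrhart equivalence imply equidecomposability if the pieces need not be finite in number or rational?
\end{question}

Turner and Wu conjectured a positive answer \cite{tw}. We prove it for rational polytopes of every dimension $n\geq 2$, using countably many rational pieces and deleting nothing. There is also a finite version. Let $\Pyr(P)\subset\R^{n+1}$ be the union of the segments joining $P\times\{0\}$ to $(0,\dots,0,1)$.

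\begin{theorem}[Main Result 3]\label{thm:main3}
For rational polytopes $P,Q\subset\R^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ and $Q$ are Ehrhart equivalent.
\item[(b)] $P$ and $Q$ are countably equidecomposable.
\item[(c)] $\Pyr^m(P)\sim\Pyr^m(Q)$ for all sufficiently large $m$.
\end{enumerate}
\end{theorem}

Iterated pyramids also repair the conjecture of Haase--McAllister (Corollary \ref{cor:stable}). We do not obtain an analogue of Theorem \ref{thm:main1} for $n\ge3$.

\subsection{Outline}

\begin{itemize}
\item Section \ref{sec:regular} sets up notation and classifies regular simplices, which are our building blocks.
\item Section \ref{sec:cancel} gives a condition under which a common summand can be cancelled from an equidecomposition.
\item Section \ref{sec:inv} defines the edge weights and vertex symbols. Together with the Ehrhart function, they determine a polygon up to adding a common summand.
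\item Section \ref{sec:class} studies the three-term equation and proves Theorems \ref{thm:main1} and \ref{thm:main2}.
\item Section \ref{sec:all} proves Theorem \ref{thm:main3}. It uses only Sections \ref{sec:regular} and \ref{sec:cancel}.
\item Section \ref{sec:questions} lists open problems.
\end{itemize}

\section{Regular Simplices}\label{sec:regular}

\subsection{Definitions and Notation}

The \emph{denominator} of $x\in\Q^n$ is the least $d\in\N$ with $dx\in\Z^n$. For a polyhedral set $A$, let $\nu_d(A)$ be its number of points of denominator $d$. Then $\ehr_A(t)=\sum_{d\mid t}\nu_d(A)$, so $\ehr_A$ and the numbers $\nu_d(A)$ determine each other. M\"obius inversion gives
\begin{equation}\label{eq:count}
\nu_d(A)=\vol(A)\,d^n\prod_{p\mid d}(1-p^{-n})+O\bigl(d^{n-1}\log 2d\bigr).
\end{equation}
The product over primes is at least $6/\pi^2$, and the implied constant can be computed from $\ehr_A$. In particular, if $\vol A<\vol B$, then $\nu_d(A)<\nu_d(B)$ for all large $d$.

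Let $D(A)$ be the set of denominators of the rational points in the closure of $A$, and let $D^\circ(A)=D(\operatorname{int}A)$. Both are preserved by $\sim$ and take finite unions to unions. By \eqref{eq:count}, both are cofinite in $\N$ when $\vol A>0$. For a rational polytope, $D(P)=D^\circ(P)=\{d:\nu_d(P)>0\}$, and this set is computable from $\ehr_P$.

We write $A+B$ for the union of disjoint integer translates of $A$ and $B$. We write $A\preceq B$, and say that $A$ \emph{embeds} in $B$, if $A\sim A'$ for some polyhedral $A'\subset B$. All cubes below are rational and axis-parallel.

\begin{definition}
For cofinite $D\subset\N$, let $K_D$ be the abelian group generated by classes $[A]$ of polyhedral sets with $D(A)\subset D$, subject to $[A\sqcup B]=[A]+[B]$ and $[gA]=[A]$ for $g\in G$. Let $\Kb_D$ be its quotient by the classes of sets with empty interior. We omit the subscript when $D=\N$.
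\end{definition}

The group $K_D$ is the group completion of the monoid of $\sim$-classes. Hence $[A]=[B]$ in $K_D$ if and only if $A+R\sim B+R$ for some $R$ with $D(R)\subset D$.

\subsection{Classifying $G$-orbits of Regular Simplices}

The \emph{lift} of a point $x$ of denominator $d$ is the primitive vector $(dx,d)\in\Z^{n+1}$. Call the last coordinate of a vector its \emph{height}. Then $G$ is the group of height-preserving automorphisms of $\Z^{n+1}$.

A rational simplex is \emph{regular} if the lifts of its vertices are part of a basis of $\Z^{n+1}$. Its \emph{type} is the unordered list of the denominators of its vertices. The following facts are standard; compare \cite{mundici}. Put $X_a(z)=z^a/(1-z^a)$.

\begin{lemma}\label{lem:regular}\leavevmode
\begin{enumerate}
\item Every polyhedral set is a finite disjoint union of open regular simplices.
\item An open regular simplex $T$ of type $(a_0,\dots,a_k)$ has Ehrhart series
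\[\textstyle\sum_{t\ge1}\ehr_T(t)z^t=X_{a_0}(z)\cdots X_{a_k}(z).\]
\item An open regular simplex of type $(a,b,\dots)$ is the disjoint union of open regular simplices of types $(a+b,b,\dots)$, $(a,a+b,\dots)$ and $(a+b,\dots)$.
\item Two regular simplices of type $(a_0,\dots,a_k)$ are $G$-equivalent if $\gcd(a_i)=1$ or if $k\le n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), subdivide the cone over each simplex into unimodular cones \cite[Section 2.6]{fulton}. For (2), the lattice points in the open cone over $T$ are the positive integer combinations of the lifts. For (3), subdivide at the sum of the first two lifts.

For (4), it suffices to extend the lifts to a basis whose heights depend only on the type. If $\gcd(a_i)=1$, subtracting combinations of the lifts gives every added vector height $0$. If $k\le n-2$, there are at least two added vectors, and the Euclidean algorithm among them gives the last one height $0$. The heights of all the other basis vectors then have gcd $1$. We may therefore change the last vector to have height $1$, and use it to give the other added vectors height $0$.
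\end{proof}

In the cases covered by (4), we write $\sym{a_0,\dots,a_k}$ for the class of an open regular simplex of that type. Every type with gcd $1$ and $k\le n$ occurs, since a primitive vector is the last row of a unimodular matrix.

\section{Cancellation}\label{sec:cancel}

Liu, Tang and Tao \cite[Theorem 2.2]{ltt} proved that $P+R\sim Q+R$ implies $P\sim Q$ for full-dimensional convex lattice polytopes. For rational polytopes this can fail (Example \ref{ex:holes}). We prove that it holds when $R$ introduces no new denominators. The use of shears in Lemma \ref{lem:shear} is taken from \cite[Lemma 4.1]{ltt}, and the idea of cancelling small pieces one at a time is Zylev's \cite{zylev}.

\subsection{Embedding One Polyhedral Set in Another}

\begin{lemma}\label{lem:sector}
Let $x$ have denominator $d$, and suppose $d\in D^\circ(B)$. Then $W\setminus\{x\}\preceq B$ for some open cube $W$ containing $x$.
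\end{lemma}

\begin{proof}
By Lemma \ref{lem:regular}(4) we may assume that $x$ is in the closure of $\operatorname{int}B$. Then, near $x$, the set $B$ contains $x+C$ for a nonempty open cone $C$. For each $v\ne0$ there are an integer vector $u\in C$ not parallel to $v$ and an integer linear form $\xi$ with $\xi(u)=0<\xi(v)$. By compactness of the sphere, we can partition $\R^n\setminus\{0\}$ into finitely many rational polyhedral cones $C_i$, with such pairs $(u_i,\xi_i)$, so that $\xi_i>0$ on $\overline{C_i}\setminus\{0\}$.

For $k\in\N$, the map $x+v\mapsto x+v+kd\,\xi_i(v)u_i$ is a $G$-map. As $k\to\infty$, the directions in the image of $\overline{C_i}$ converge uniformly to that of $u_i$, and they never include it. So we can choose $k$ for one $i$ after another to make the images disjoint and contained in $x+C$. Now take $W$ small.
\end{proof}

\begin{lemma}\label{lem:shear}
If $\vol A<\vol B$, there is a finite set $Z\subset\Q^n$ such that $A\setminus W\preceq B$ for every open polyhedral set $W\supset Z$.
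\end{lemma}

\begin{proof}
First let $C$ be a closed cube and $J$ an open cube of larger side. The translations taking $C$ into $J$ form an open set. So there are a primitive vector $v$, not parallel to any one prescribed vector, and an open rational interval $I$ with $C+tv\subset J$ for $t\in I$.

Let $\xi$ range over the affine functions with integer coefficients that are constant in direction $v$. Each shear $x\mapsto x+\xi(x)v$ is a $G$-map. For fixed $x$, the values $\xi(x)$ form a subgroup of $\R$ containing $\Z$. If it misses $I$, it is $\frac1q\Z$ with $q\le1/|I|$. Within $C$ this happens only on finitely many rational lines parallel to $v$, which we call \emph{exceptional}. The rest of $C$ is covered by the open slabs $\xi^{-1}(I)$. Given a finite list of slabs, move each point of $C$ that they cover by the shear of the first slab containing it. This is an injection into $J$, because the displacement is constant on each line parallel to $v$.

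Now cover $A$ by finitely many closed cubes $C_i$, and choose larger open cubes $J_i\subset B$ and a spare open cube in $B$, all disjoint. This is possible since $\vol A<\vol B$. Cover the parts of the exceptional lines inside $C_i$ by the interiors of $O(1/\eta)$ closed cubes $C_{ij}$ of side $\eta$. For small $\eta$, disjoint cubes $J_{ij}$ of side $2\eta$ fit in the spare cube, since $n\ge2$. Apply the construction to $(C_{ij},J_{ij})$, with a direction different from the one used for $C_i$.

Let $Z$ be the set of points where an exceptional line of some $C_i$ meets one of some $C_{ij}$. The compact set $C_i\setminus W$ is covered by the slabs of $C_i$ together with the intersections of the sets $\operatorname{int}C_{ij}$ with their slabs. Finite subcovers give the embedding.
\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that $\vol A<\vol B$, that $D(A)\subset D^\circ(B)$, and that $\nu_d(A)\le\nu_d(B)$ for all $d$. Then $A\preceq B$.
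\end{proposition}

\begin{proof}
Choose an open polyhedral set $S\subset B$ with $D(S)=D^\circ(B)$ and $\vol S<\vol B-\vol A$. One small cube supplies all large denominators, and one small simplex supplies each remaining one. Let $Z$ be given by Lemma \ref{lem:shear} for $A$ and $B\setminus S$.

For each $z\in Z\cap\overline A$, choose an open $n$-simplex in $S$ having a vertex of the same denominator as $z$. These simplices can be taken disjoint, since they may share that vertex. By Lemma \ref{lem:sector}, we have $(A\cap W)\setminus Z\preceq S$ for a small enough $W\supset Z$. Hence $A\setminus Z\preceq B$. Since $\nu_d(A)\le\nu_d(B)$, the unused part of $B$ has enough points of each denominator to receive the finite set $A\cap Z$.
\end{proof}

\subsection{Cancelling a Common Summand}

\begin{theorem}\label{thm:cancel}
Let $P$ be a rational polytope, let $D=D(P)$, and let $Q$ be a polyhedral set with $D^\circ(Q)=D(Q)=D$. If $[P]=[Q]$ in $K_D$, then $P\sim Q$.
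\end{theorem}

\begin{proof}
We have $P+R\sim Q+R$ with $D(R)\subset D$. Cut $R$ into pieces of volume less than $\vol P$. By \eqref{eq:count}, each piece has $\nu_d\le\nu_d(P)$ for all $d$ above some $d_0$. Cut further so that each piece has at most one point of denominator at most $d_0$. The inequality then holds for all $d$.

We cancel the pieces one at a time. It therefore suffices to prove $A\sim B$ given an equidecomposition $\mathcal F\colon A\sqcup R\to B\sqcup R$ with finitely many rational pieces, where
\[
D(R)\subset D=D^\circ(A)=D^\circ(B),\qquad \vol R<\vol A,\qquad \nu_d(R)\le\nu_d(A)\text{ for all }d.
\]
Put
\[
A_0=A\cap\mathcal F^{-1}(B),\quad A_1=A\setminus A_0,\quad B_1=B\setminus\mathcal F(A_0),\quad R_0=R\cap\mathcal F^{-1}(R).
\]
Then $\mathcal F^{-1}(R)=A_1\sqcup R_0$ and $\mathcal F(R)=B_1\sqcup\mathcal F(R_0)$, so
\[
A_1+R_0\sim R\sim B_1+R_0 .
\]
It follows that $\vol R_0<\vol A_0$ and $\nu_d(R_0)\le\nu_d(A_0)$ for all $d$.

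We claim that $\mathcal F$ can be chosen with $D^\circ(A_0)=D$. Only finitely many $d\in D$ are missing, since $\vol A_0>0$. Such a $d$ lies in both $D^\circ(A_1)$ and $D^\circ(B_1)$. By Lemma \ref{lem:sector}, there are an open $n$-simplex $T\subset A_1$ with a vertex of denominator $d$ and a $G$-map $g$ with $gT\subset B_1$. Replace $\mathcal F$ by $g$ on $T$, and by $\mathcal Fg^{-1}\mathcal F$ on $\mathcal F^{-1}(gT)\subset R$. This adds $T$ to $A_0$ and removes nothing from it. Finitely many such steps prove the claim.

Proposition \ref{prop:compare} now gives $A_0\sim R_0+C$ for some polyhedral set $C$. Thus
\[
A\sim A_1+R_0+C\sim B_1+R_0+C\sim B_1+A_0\sim B.\qedhere
\]
\end{proof}

\section{Invariants of Rational Polygons}\label{sec:inv}

In this section and the next, $n=2$.

\subsection{Edge Weights}

We restate the weights of \cite{tw,tw2} in a form that is visibly additive. A \emph{flag} is a pair $(x,H)$, where $H$ is an open half-plane bounded by a rational line and $x\notin\Q^2$ is a point of that line.

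\begin{definition}[edge weights]
For a polyhedral set $A$ and a $G$-orbit $\omega$ of flags, let
\[
E_\omega(A)=\sum_{(x,H)\in\omega}\Bigl(1_A(x)-\lim_{H\ni x'\to x}1_A(x')\Bigr).
\]
We write $E(A)$ for the family of all $E_\omega(A)$.
\end{definition}

The sum is finite because the stabilizer of a rational line acts discretely on it. Each $E_\omega$ is a homomorphism $K\to\Z$. For a polygon $P$, it counts the flags in $\omega$ for which $x\in\partial P$ and $H$ is the outer side.

A segment is \emph{$N$-minimal} if it meets $\mathcal L_N$ exactly in its endpoints. If two $N$-minimal segments carry flags in the same orbit, they are $G$-equivalent with matching sides. So for polygons with vertices in $\mathcal L_N$, the equation $E(P)=E(Q)$ says that their $N$-minimal boundary segments can be paired off by $G$-maps that respect the outer sides. This is a finite check.

\begin{lemma}\label{lem:realedge}
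If rational polygons $P$ and $Q$ are discretely equidecomposable, possibly with irrational pieces, then $E(P)=E(Q)$.
\end{lemma}

\begin{proof}
Discard each orbit containing a flag $(x,H)$ such that $x$ is a vertex of a piece, or lies on an edge of a piece that is not contained in $\partial H$. Only countably many orbits are discarded. For the others, $E_\omega$ is defined on every piece, and summing gives $E_\omega(P)=E_\omega(Q)$. This suffices to pair off the minimal segments, since each carries uncountably many orbits.
\end{proof}

For $r\in\Q/\Z$, let $\ell_r(P)$ be the total lattice length of the edges of $P$ whose outer side is $\{\xi>c\}$, with $\xi$ a primitive integer linear form and $c\equiv r$. The \emph{signed weight} $w_r=\ell_r-\ell_{-r}$ is determined by $E$. Interior edges cancel in it, as in \cite[Section 3]{tw}, so it defines a homomorphism $\Kb\to\Q$.

The next lemma is a version of the extension of facet maps in \cite[Section 3]{tw2}.

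\begin{lemma}\label{lem:lift}
If $\ehr_P=\ehr_Q$, $E(P)=E(Q)$, and $[P]=[Q]$ in $\Kb_D$, then $[P]=[Q]$ in $K_D$.
\end{lemma}

\begin{proof}
In $K_D$, the difference $[P]-[Q]$ is an integer combination of points and open $N$-minimal segments, for some $N$. Let $\omega$ be the orbit of a flag on one of these segments. Then $E_\omega$ has one positive value on the segments equivalent to it, and vanishes on the other segments and on points. So the segments of each $G$-class cancel. The points of each denominator $d$ then cancel because $\nu_d(P)=\nu_d(Q)$.
\end{proof}

\subsection{Vertex Symbols}

For $M\ge3$, let $\mathcal M_M$ be the abelian group with a generator $[a,b]$ for each pair $a,b$ generating $\Z/M$, and with relations
\begin{equation}\label{eq:manin}
[a,b]=[b,a]=-[-a,b],\qquad [a,b]=[a,a+b]+[a+b,b].
\end{equation}
Given the first relations, the last is equivalent to $[a,b]+[b,c]+[c,a]=0$ for $a+b+c=0$. These are Manin's symbols \cite{manin} for $\Gamma_1(M)$, taken modulo a reflection. Groups of this kind, and their description by subdivisions of cones, appear in the work of Kontsevich, Pestun and Tschinkel on birational geometry \cite{kpt}.

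Let $x$ have denominator $M$, and put $\Lambda_x=\Z^2+\Z x$. Give the vector $v-sx\in\Lambda_x$, where $v\in\Z^2$ and $s\in\Z$, the \emph{label} $s\bmod M$. A rational angular sector at $x$ can be subdivided into cones spanned by bases $u,u'$ of $\Lambda_x$. Its \emph{symbol} is the sum, over these cones, of $[\text{label of }u,\text{ label of }u']$.

Any two such subdivisions have a common refinement that is reached from each by repeatedly inserting $u+u'$ between neighbors $u,u'$ \cite[Sections 2.5--2.6]{fulton}. By \eqref{eq:manin}, the symbol is therefore well defined and additive. A half-plane has symbol $[a,b]+[b,-a]=0$, and so the whole plane has symbol $0$ too.

\begin{definition}[vertex symbols]
For a polyhedral set $A$, let $V_M(A)\in\mathcal M_M$ be the sum, over all points $x$ of denominator $M$, of the symbols of the sectors that $A$ occupies at $x$.
\end{definition}

Only vertices contribute. Since $G$-maps preserve labels, $V_M$ is a homomorphism $\Kb\to\mathcal M_M$. The map $(v,s)\mapsto v-sx$ identifies $\Lambda_x$ with $\Z^3$ modulo the lift of $x$. Hence $V_M\sym{M,a,b}=[a,b]$ for $a,b<M$.

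\subsection{Three Invariants Determine the Class in $K$}

\begin{theorem}\label{thm:stable}
Rational polygons $P$ and $Q$ have the same class in $K$ if and only if they satisfy conditions {\rm(i)--(iii)} of Theorem \ref{thm:main1}.
\end{theorem}

\begin{proof}
The conditions are necessary because the invariants are homomorphisms on $K$. Assume that they hold. By Lemma \ref{lem:lift}, it suffices to show that $f=[P]-[Q]$ vanishes in $\Kb$.

By Lemma \ref{lem:regular}, $\Kb$ is generated by the classes $\sym{a,b,c}$ with $\gcd(a,b,c)=1$, and
\begin{equation}\label{eq:farey}
\sym{a,b,c}=\sym{a+b,b,c}+\sym{a,a+b,c}.
\end{equation}
Let $\Kb^{M}$ be the subgroup generated by those with all entries at most $M$. Since $\sym{1,1,1}=2\sym{1,1,2}=4\sym{1,2,2}$, area is injective on $\Kb^2$. As $f$ has area $0$, it is enough to show that $f\in\Kb^M$ implies $f\in\Kb^{M-1}$ for $M\ge3$. We write $\equiv$ for congruence modulo $\Kb^{M-1}$.

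\emph{Step 1: signed weights.} An edge of type $(a,b)$ lies on a line $\xi=r$, with $\xi$ primitive, where $r$ has denominator $\gcd(a,b)$. So among the generators of $\Kb^M$, only the triangles $\sym{M,M,c}$, with $0<c<M$ prime to $M$, contribute to $w_r$ when $r$ has denominator $M$.

In such a triangle, the edge of type $(M,M)$ has lattice length $1/M$. Suppose that its outer side is $\{\xi>k/M\}$. The primitive form $(v,s)\mapsto ks-M\xi(v)$ vanishes on two of the lifts, and hence equals $1$ on the third. Thus $kc=1$ in $\Z/M$. Now $w_{k/M}(f)=0$ shows that $\sym{M,M,c}$ and $\sym{M,M,M-c}$ have equal coefficients in our expression for $f$. Their sum is $\sym{M,c,M-c}$ by \eqref{eq:farey}. Therefore
\[
f\equiv\sum n_{ab}\{a,b\},\qquad\text{where }\{a,b\}=\sym{M,a,b}\text{ and }0<a,b<M.
\]

\emph{Step 2: vertex symbols.} Regard $a$ and $b$ as nonzero residues modulo $M$. By \eqref{eq:farey}, we have $\{a,b\}+\{-a,b\}=\sym{a,M-a,b}\equiv0$. Moreover,
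\begin{equation}\label{eq:triple}
\{a,b\}+\{b,c\}+\{c,a\}\equiv0
\end{equation}
for nonzero residues with $a+b+c=0$. If their representatives sum to $M$, this follows from \eqref{eq:farey} and the sign rule. If they sum to $2M$, negate all three.

For a unit $c$ modulo $M$, put $\tau_c=\{c,-c\}\equiv-\{c,c\}$. Send $[a,b]$ to $\{a,b\}$ if $a,b\ne0$, and to $0$ otherwise. This respects \eqref{eq:manin} modulo $\Kb^{M-1}$ and the $\tau_c$. Since $\sum n_{ab}[a,b]=V_M(f)=0$, we conclude that
\begin{equation}\label{eq:tau}
f\equiv\sum_c m_c\tau_c,\qquad c\in(\Z/M)^\times/\pm1,\quad m_c\in\Z.
\end{equation}

\emph{Step 3: a relation among the $\tau_c$.} For $M=3$, relation \eqref{eq:triple} gives $3\tau_1\equiv0$. For $M\ge4$ we claim that $\sum_c\tau_c\equiv0$. Consider all pairs $(a,b)$ of nonzero residues generating $\Z/M$, up to simultaneous sign. The involution $(a,b)\mapsto(b,-a)$ has no fixed point and negates $\{a,b\}$, so the sum of all $\{a,b\}$ is $\equiv0$. On the pairs with $a+b\ne0$, the map $(a,b)\mapsto(b,-a-b)$ has order $3$ and no fixed point. Each of its orbits has sum $\equiv0$ by \eqref{eq:triple}. The remaining pairs give the claim.

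\emph{Step 4: the Ehrhart function.} Let $Y_a=2X_a+1=(1+z^a)/(1-z^a)$, so that $Y_a(1/z)=-Y_a(z)$. For the Ehrhart series $S(z)$ of an open regular point, segment and triangle, the function $4(S(z)-S(1/z))$ equals
\[
4Y_a,\qquad -2Y_a-2Y_b,\qquad Y_aY_bY_c+Y_a+Y_b+Y_c,
\]
respectively. Lift \eqref{eq:tau} to an identity in $K$ by including segments and points. Since $\ehr_P=\ehr_Q$, we obtain
\[
Y_M\sum_c m_cY_cY_{M-c}+\Phi(Y_1,\dots,Y_{M-1})=\sum_a k_aY_a
\]
for a polynomial $\Phi$ and finitely many integers $k_a$. The largest $a$ with $k_a\ne0$ produces a pole at a primitive $a$th root of unity, so $k_a=0$ for $a>M$. Divide by $Y_M$ and let $z\to e^{2\pi ij/M}$, with $j$ a unit. This gives
\[
\sum_c m_c\cot^2(\pi cj/M)=k_M .
\]
For $M=3$, it says that $3\mid m_1$, and Step 3 gives $f\equiv0$.

For $M\ge4$, we use the classical argument for the linear independence of cotangent values (see \cite{okada}). The sum $\sum_c m_c\csc^2(\pi cj/M)$ does not depend on $j$. So for each nontrivial even Dirichlet character $\psi$ modulo $M$,
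\[
\Bigl(\sum_c m_c\overline{\psi}(c)\Bigr)\Bigl(\sum_{j\in(\Z/M)^\times}\psi(j)\csc^2(\pi j/M)\Bigr)=0 .
\]
By the partial fraction expansion of $\csc^2$, the second factor is $2(M/\pi)^2L(2,\psi)$, which is nonzero by the Euler product. Hence all $m_c$ are equal, and Step 3 again gives $f\equiv0$.
\end{proof}

\section{Classifying Rational Polygons}\label{sec:class}

To apply Theorem \ref{thm:cancel} we need equality in $K_D$, whereas Theorem \ref{thm:stable} gives equality in $K$. The three-term equation measures the difference, and it also handles irrational pieces.

\subsection{The Three-Term Equation}

Put $\rho(x,y)=(-x,y)$ and $U(x,y)=(y,-x-y)$. Let $\Gamma_8$ be the group of signed permutations of $x$ and $y$, and let $\varepsilon\colon\Gamma_8\to\{\pm1\}$ be the product of the two signs. Then $\ker\varepsilon=\Gamma_8\cap\Gamma_{12}$, and $1,U,U^2$ represent its cosets in $\Gamma_{12}$. The group $\Gamma=GL_2(\Z)$ is generated by $\Gamma_{12}$ and $\rho$. With $F=F_P-F_Q$, equation \eqref{eq:three} reads
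\[
\varphi\circ g=\varepsilon(g)\varphi\quad(g\in\Gamma_8),\qquad \varphi+\varphi\circ U+\varphi\circ U^2=F.
\]

In this subsection, $P$ and $Q$ may be any polyhedral sets with $D(P),D(Q)\subset D$. Let $O\subset\T$ be the finite set of rational points whose denominators are not in $D$. A step function is \emph{rational} if its triangles can be taken rational.

\begin{lemma}\label{lem:eq}
Let $\mathcal S$ be the group of all step functions, or of all rational step functions, that vanish near $O$. Let $I\subset\mathcal S$ be generated by the functions $\psi-\psi\circ g$ with $\psi\in\mathcal S$ and $g\in\Gamma$. Then $\chi_P-\chi_Q\in I$ if and only if \eqref{eq:three} has a solution in $\mathcal S$.
\end{lemma}

\begin{proof}
Let $\mathcal N\psi=\sum_{g\in\Gamma_{12}}\psi\circ g$, and define $I_{12}$ like $I$, using only $g\in\Gamma_{12}$. The groups $\Gamma_8$ and $\Gamma_{12}$ have rational polygonal fundamental domains $\Omega_8,\Omega_{12}\subset\T$. Every $\psi\in\mathcal S$ is congruent to $1_{\Omega_{12}}\mathcal N\psi$ modulo $I_{12}$, so $I_{12}=\ker\mathcal N$. Also $I=I_{12}+\{\psi-\psi\circ\rho:\psi\in\mathcal S\}$. Hence $\chi_P-\chi_Q\in I$ if and only if $F=\mathcal N(\psi-\psi\circ\rho)$ for some $\psi\in\mathcal S$. Finally,
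\begin{equation}\label{eq:phi}
\mathcal N(\psi-\psi\circ\rho)=\varphi+\varphi\circ U+\varphi\circ U^2\quad\text{for}\quad\varphi=\sum_{g\in\Gamma_8}\varepsilon(g)\,\psi\circ g,
\end{equation}
and every $\varphi\in\mathcal S$ with the required symmetry arises from $\psi=1_{\Omega_8}\varphi$.
\end{proof}

In the rational case, $[A]\mapsto\chi_A$ identifies $\Kb_D$ with $\mathcal S/I$.

Define the \emph{norm} of a rational direction to be $|p|+|q|$, where $\pm(p,q)$ are its primitive vectors. A step function \emph{jumps} along a line if its values on the two sides differ along some segment of that line.

\begin{proposition}\label{prop:rigid}
Equation \eqref{eq:three} has at most one solution among all step functions, and any solution is rational. More precisely, suppose that $P$ and $Q$ have decompositions into open simplices with vertices in $\mathcal L_N$, and that $F$ jumps only in directions of norm at most $b$, where $b\ge1$. Then $\varphi$ jumps only along lines that meet $\mathcal L_N$ and have a rational direction of norm at most $b$.
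\end{proposition}

\begin{proof}
Call the direction of $(p,q)$ \emph{positive}, \emph{negative} or \emph{axial} according as $pq>0$, $pq<0$ or $pq=0$. The reflection $\rho$ exchanges positive and negative directions and preserves $\ell^1$-length. If $pq>0$, then $U(p,q)=(q,-p-q)$ and $U^2(p,q)=(-p-q,p)$ have negative directions and strictly larger $\ell^1$-length.

\emph{Step 1: irrational directions.} Let $\Sigma^+$ and $\Sigma^-$ be the finite sets of positive and negative irrational directions in which $\varphi$ jumps. They have the same size, since $\varphi\circ\rho=-\varphi$. For $\beta\in\Sigma^+$, the function $F$ has no jump in direction $\beta$, so $U\beta$ or $U^2\beta$ lies in $\Sigma^-$. Distinct $\beta$ lie in distinct $U$-orbits. By counting, exactly one direction $\beta'=U^i\beta$ lies in $\Sigma^-$, and $\beta\mapsto\beta'$ is a bijection.

The equation then shows that $U^i$ carries the jump segments of $\varphi$ in direction $\beta$ onto those in direction $\beta'$. If $\Sigma^+\ne\emptyset$, the total $\ell^1$-length of the jump segments in $\T$ is thus larger for $\Sigma^-$ than for $\Sigma^+$. This contradicts the symmetry under $\rho$. So all jump directions are rational.

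\emph{Step 2: rational directions.} The first paragraph of the proof gives the following.
\begin{quote}
$(*)$ If a finite $\rho$-invariant set $\Sigma$ of rational directions is not entirely axial, it contains a direction $\beta$ of maximal norm with $U\beta,U^2\beta\notin\Sigma$.
\end{quote}
Apply $(*)$ to the jump directions of $\varphi$. The function $F$ must jump in the resulting direction $\beta$, so all these directions have norm at most $b$.

Call a point or a line \emph{new} if it is disjoint from $\mathcal L_N$. This property is $\Gamma$-invariant, and $F$ does not jump along new lines. Applying $(*)$ to the directions of the new jump lines of $\varphi$ shows that they are axial.

\emph{Step 3: corners.} For $p\in\T$ and a direction $\beta$, let $c_\varphi(p,\beta)$ be the sum of the increments of $\varphi$ on crossing, counterclockwise, the two rays at $p$ parallel to $\beta$. It is the change at $p$ in the jump of $\varphi$ across that line. It has finite support, and
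\[
\sum_\beta c_\varphi(p,\beta)=0,\qquad c_{\varphi\circ g}(p,\beta)=\det(g)\,c_\varphi(gp,g\beta).
\]
At a new point $c_F$ vanishes, so
\begin{equation}\label{eq:corner}
c_\varphi(p,\beta)+c_\varphi(Up,U\beta)+c_\varphi(U^2p,U^2\beta)=0 .
\end{equation}
By $(*)$, the directions $\beta$ with $c_\varphi(p,\beta)\neq0$ for some new $p$ are axial. For new $p$, put
\[
\mu(p)=c_\varphi(p,\text{horizontal})=-c_\varphi(p,\text{vertical}).
\]
If $\beta$ is horizontal, then $U\beta$ is vertical and $U^2\beta$ is not axial. So \eqref{eq:corner} gives $\mu(Up)=\mu(p)$. The symmetries of $\varphi$ show that $\mu$ is invariant under $\rho$ and under $(x,y)\mapsto(y,x)$. Thus $\mu$ is $\Gamma$-invariant. Having finite support, it vanishes at irrational points and has a constant value $\mu_M$ on the points of denominator $M$, for each $M\nmid N$.

Suppose that $\mu\ne0$, and take the largest $M$ with $\mu_M\ne0$. The circle $y=1/M$ in $\T$ consists of new points. It has $M$ points of denominator $M$, and its other rational points have larger denominators. So the sum of $\mu$ over it is $M\mu_M$. But this sum is the total change of the jump around the circle, which is $0$. Hence $\mu=0$.

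\emph{Step 4: conclusion.} By Step 3, the jump of $\varphi$ along a new horizontal line is constant. It is also odd in $x$, so it is $0$. The same holds for vertical lines by symmetry. This proves the statement about jumps, and so $\varphi$ is rational.

The difference of two solutions is a solution for $F=0$. In that case the argument applies with every point and line declared new. The difference therefore has no jumps. It is constant and odd, and hence zero.
\end{proof}

\begin{corollary}\label{cor:real}
We have $[P]=[Q]$ in $\Kb_D$ if and only if \eqref{eq:three} has a solution that vanishes near $O$. This holds whenever $P$ and $Q$ are discretely equidecomposable, even with irrational pieces.
\end{corollary}

\begin{proof}
Solutions are rational, so the first statement is the rational case of Lemma \ref{lem:eq}. An equidecomposition gives $\chi_P-\chi_Q=\sum_i(\chi_{T_i}-\chi_{g_iT_i})$, and each $\chi_{T_i}$ vanishes near $O$. The other case of Lemma \ref{lem:eq} then supplies a solution vanishing near $O$.
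\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Suppose that (i)--(iii) hold. Then $[P]=[Q]$ in $K$ by Theorem \ref{thm:stable}. So $\varphi$ exists by Corollary \ref{cor:real} with $D=\N$, and it is unique by Proposition \ref{prop:rigid}.

Now assume either that (i)--(iv) hold or that $P$ and $Q$ are discretely equidecomposable. In both cases (i) and (ii) hold, using Lemma \ref{lem:realedge}, and we can put $D=D(P)=D(Q)$. In both cases Corollary \ref{cor:real} gives $[P]=[Q]$ in $\Kb_D$. By Lemma \ref{lem:lift} and Theorem \ref{thm:cancel}, $P\sim Q$. Conversely, $P\sim Q$ implies (i)--(iii) by Theorem \ref{thm:stable}, and (iv) by Corollary \ref{cor:real}.

Finally, let $N$ and $b$ be as in Proposition \ref{prop:rigid}. Condition (i) need only be tested for $t\le3N$, and (ii) on the $N$-minimal boundary segments. Condition (iii) need only be tested for $M\mid N$, in the finitely presented abelian groups $\mathcal M_M$. The lines in Proposition \ref{prop:rigid} cut $\T$ into finitely many cells on which $\varphi$ is constant, so $\varphi$ is found by solving a finite linear system. The finite set $O$ is computable by \eqref{eq:count}. This decides (iv).
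\end{proof}

\subsection{Period Collapse Does Not Imply Equidecomposability with Integral Simplices}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $x=(\frac1{11},0)$ and $q=(621,2090)$. Then $\Lambda_x=\frac1{11}\Z\times\Z$, and the vector $(\frac i{11},j)$ has label $-i$. Consider the following vectors $u_j$, their labels $a_j$, and the points $p_j=x+u_j/a_j$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
u_j&(-\frac1{11},0)&(\frac3{11},1)&(\frac{13}{11},4)&(\frac{49}{11},15)&(\frac{183}{11},56)&(\frac{683}{11},209)\\
a_j&1&8&9&6&4&10\\
p_j&(0,0)&(\frac18,\frac18)&(\frac29,\frac49)&(\frac56,\frac52)&(\frac{17}4,14)&(\frac{63}{10},\frac{209}{10})
\end{array}
\]
Consecutive $u_j$ form bases of $\Lambda_x$, and $q=x+10u_5$. So they subdivide the angle of $\Delta$ at $x$. The triangles $xp_jp_{j+1}$ are regular of type $(11,a_j,a_{j+1})$ and lie in $\Delta$. Note that $a_j\equiv8^j\pmod{11}$.

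\emph{Part I: the Ehrhart function.} Remove from $\Delta$ those open faces of the five triangles that have $x$ as a vertex. What remains is the closed polygon $p_0\cdots p_5q$. Its denominators are prime to $11$, so its Ehrhart series has no pole at $\zeta=e^{2\pi i/11}$. The removed part has series
\[
X_{11}\Bigl(1+\sum_{j=0}^5X_{a_j}+\sum_{j=0}^4X_{a_j}X_{a_{j+1}}\Bigr).
\]
Put $c_a=\cot(\pi a/11)$, so that $X_a(\zeta)=(-1+ic_a)/2$. Since $c_1+c_{10}=0$, the value of the bracket at $\zeta$ is $-\frac14\bigl(3+\sum_{j=0}^4c_{a_j}c_{a_{j+1}}\bigr)$. The residues $\pm a_0,\dots,\pm a_4$ are distinct. The cotangent formula for Dedekind sums \cite{beck} therefore gives
\[
\sum_{j=0}^4c_{a_j}c_{a_{j+1}}=\frac12\sum_{k=1}^{10}c_kc_{8k}
=22\sum_{k=1}^{10}\Bigl(\frac k{11}-\frac12\Bigr)\Bigl(\frac{8k\bmod11}{11}-\frac12\Bigr)=-3 .
\]
So the bracket vanishes at $\zeta$. The Ehrhart series of $\Delta$ thus has no pole at $\zeta$ or at its Galois conjugates. Since $\ehr_\Delta$ has period $11$, it is a polynomial. The triangle has area $95$ and edges of lattice lengths $\frac1{11}$, $\frac{10}{11}$ and $1$. Pick's formula for $11\mid t$ now gives $\ehr_\Delta(t)=95t^2+t+1$.

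\emph{Part II: the vertex symbol.} Let $\lambda\colon(\Z/11)^2\to\Z$ be symmetric and odd in each variable, with
\[
\lambda(1,3)=\lambda(1,4)=\lambda(4,5)=1,\qquad\lambda(2,3)=\lambda(2,5)=-1,
\]
and with $\lambda(a,b)=0$ for all other $0\le a\le b\le5$. We check that $\lambda(a,b)+\lambda(b,c)+\lambda(c,a)=0$ whenever $a+b+c=0$. If an entry is zero or repeated, all three terms vanish. Up to order and overall sign, the other triples are
\[
(1,2,-3),\quad(1,3,-4),\quad(1,4,-5),\quad(2,3,-5),\quad(2,4,5),
\]
and in each case the terms are $0$, $1$ and $-1$. So $\lambda$ is a homomorphism $\mathcal M_{11}\to\Z$. We find
\[
\lambda(V_{11}(\Delta))=\lambda(1,8)+\lambda(8,9)+\lambda(9,6)+\lambda(6,4)+\lambda(4,10)=-5 .
\]
A finite union $Q$ of open integral simplices has $V_{11}(Q)=0$, so $[\Delta]\ne[Q]$ in $\Kb$. By Corollary \ref{cor:real}, the two sets are not discretely equidecomposable.
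\end{proof}

\begin{example}[condition (iii) is needed]
Let
\[
P=\Conv\bigl((-1,0),(\tfrac1{11},0),(621,2090)\bigr),\qquad Q=\Conv\bigl((0,0),(2,0),(1,1140)\bigr).
\]
The triangle $P$ is $\Delta$ with an integral triangle attached along an integral edge. So $V_{11}(P)\ne0=V_{11}(Q)$, and $\ehr_P$ is a polynomial. By Pick's formula, $\ehr_P(t)=\ehr_Q(t)=1140t^2+2t+1$. The boundary of $Q$ consists of four primitive lattice segments. That of $P$ consists of three, together with pieces of lengths $\frac1{11}$ and $\frac{10}{11}$ that $G$-maps assemble into a fourth. So $E(P)=E(Q)$. Condition (iv) is empty.
\end{example}

\begin{example}[condition (iv) is needed]\label{ex:holes}
The maps $(x,y)\mapsto(x,x+y)$ and $(x,y)\mapsto(x+y,y)$ lie in $\rho\Gamma_{12}$. Applying them alternately gives, modulo $11$,
\[
(1,3)\to(1,4)\to(5,4)\to(5,9)\to(3,9)\to(3,1).
\]
Let $A_0$ be a very small open square centered at $p=\frac1{11}(1,3)$, and let $A_1,\dots,A_5$ be its successive images. Exchanging the coordinates and translating by an integer vector takes $A_5$ to a parallelogram $A'$ centered at $p$. Let $B$ be the closed square of side $\frac1{11}$ centered at $p$, and put $P=B\setminus A_0$ and $Q=B\setminus A'$.

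Then $P+A_0\sim B\sim Q+A_0$, so (i)--(iii) hold. For $\psi=\chi_{A_1}+\dots+\chi_{A_5}$, the sum $\mathcal N(\psi-\psi\circ\rho)$ telescopes to $F_P-F_Q$. So $\varphi$ is given by \eqref{eq:phi}. The centers of $A_1,\dots,A_5$ lie in five distinct free $\Gamma_8$-orbits in $\T$. Hence $\varphi=1$ near $\frac1{11}(1,4)$, although $11\notin D(P)$. Thus $P$ and $Q$ are not discretely equidecomposable, and the summand $A_0$ cannot be cancelled.
\end{example}

\section{Ehrhart Equivalence in Every Dimension}\label{sec:all}

We return to arbitrary $n\ge2$ and prove Theorem \ref{thm:main3}. We have already noted that (b) implies (a). Taking a pyramid divides $1+\sum_{t\ge1}\ehr_P(t)z^t$ by $1-z$, so (c) implies (a) as well.

\subsection{An Infinite Equidecomposability Relation}

\begin{lemma}\label{lem:partition}
A rational polytope $P$ has a partition into polyhedral sets $P_1,P_2,\dots$ such that each $d\in D(P)$ lies in $D^\circ(P_j)$ for infinitely many $j$.
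\end{lemma}

\begin{proof}
Fix a rational interior point $p$ that is not the only point of its denominator in $P$. For $d\in D(P)$, let $p_d$ be a point of denominator $d$ in $P\setminus\{p\}$ nearest to $p$. By \eqref{eq:count}, $p_d\to p$. Choose disjoint open rational $n$-simplices $T_d\subset P\setminus\{p\}$, with $p_d$ a vertex of $T_d$ and with diameters tending to $0$.

Slice the open facet of $T_d$ opposite $p_d$ into infinitely many polyhedral sets of dimension $n-1$, and take the cones over them from $p_d$. This partitions $T_d$ into sets that all have $d\in D^\circ$. Partition the rest of $P$ into $\{p\}$ and its intersections with the shells between concentric cubes shrinking to $p$. These intersections are polyhedral, since each shell meets only finitely many $T_d$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Partition $P$ and $Q$ as in Lemma \ref{lem:partition}, and write $P^{j}=P_1\cup\dots\cup P_j$ and $Q^{k}=Q_1\cup\dots\cup Q_k$. We extend a finite equidecomposition back and forth, starting from the empty one.

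Suppose that $P^j$ has been matched with a polyhedral set $Q'\subset Q^k$. Put $A=Q^{k+1}\setminus Q'$ and $B_l=P^l\setminus P^j$. Ehrhart equivalence gives
\[
\vol A<\vol(Q\setminus Q')=\vol(P\setminus P^j),\qquad \nu_d(A)\le\nu_d(P\setminus P^j),\qquad D(A)\subset D(P).
\]
Choose $l$ with $\vol B_l>\vol A$. By \eqref{eq:count}, the conditions $\nu_d(A)\le\nu_d(B_l)$ and $d\in D^\circ(B_l)$ then hold for all but finitely many $d\in D(A)$. Increasing $l$ makes them hold for the remaining ones. By Proposition \ref{prop:compare}, $A\preceq B_l$.

Now $Q^{k+1}$ is matched with a subset of $P^l$. Exchange the roles of $P$ and $Q$ and repeat. Every $P_j$ and every $Q_k$ is matched at some finite stage.
\end{proof}

\begin{remark}
Turner and Wu also state their conjecture for arbitrary bounded sets \cite[Section 4]{tw}. In that generality it fails, as their own Ehrhart-equivalent segments on the lines $x+y=\frac15$ and $x+y=\frac25$ show. An irrational point of the first line lies on no other rational line. A $G$-map taking it to the second line would therefore take the first line to the second, which is impossible because $\frac15\not\equiv\pm\frac25\pmod1$.
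\end{remark}

\subsection{Lattice Pyramids}

The subdivision rule in Lemma \ref{lem:regular}(3) suggests the graded commutative ring
\[
\mathcal R=\Z[h,x_1,x_2,\dots]\big/\bigl(x_ax_b-x_{a+b}(x_a+x_b+h):a,b\ge1\bigr),
\]
in which every generator has degree $1$. There is a ring homomorphism $e\colon\mathcal R\to\Q(h,z)$ with $e(h)=h$ and $e(x_a)=hX_a(z)$. Put $y_a=x_a+h$.

\begin{lemma}\label{lem:ring}
If $e(f)=0$, then $y_1^kf=0$ for all large $k$.
\end{lemma}

\begin{proof}
We must show that the extension of $e$ to $\mathcal R[1/y_1]$ is injective. The defining relations give
\[
y_ay_1=y_{a+1}(y_a+y_1-h).
\]
By induction on $a$, all $y_a$ and all $y_a+y_1-h$ are units of $\mathcal R[1/y_1]$. Consider the fractions $u/v$, where $u$ and $v$ are integer polynomials in $h$ and $y_1$, and $v$ is a unit of $\mathcal R[1/y_1]$. They form a subring, and if one of them is a unit of $\mathcal R[1/y_1]$, its inverse is another. By induction this subring contains every $y_a$, so it is the whole ring. Finally, $e(h)=h$ and $e(y_1)=h/(1-z)$ are algebraically independent. So $e(u/v)=0$ forces $u=0$.
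\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(c)}]
Decompose $P$ into open regular simplices, and put
\[
s_P=h^{n+1}+\sum h^{n-i}x_{a_0}\cdots x_{a_i}\in\mathcal R,
\]
with one term for each simplex, where $(a_0,\dots,a_i)$ is its type. Define $s_Q$ in the same way. By Lemma \ref{lem:regular}(2), $e(s_P)=e(s_Q)$. So $y_1^ks_P=y_1^ks_Q$ for all large $k$.

Let $r=n+1+k$, and form the group $K$ in $\R^{r+1}$. For a monomial of degree $r$, with $\mathbf a=(a_1,\dots,a_i)$, define
\[
\Theta(h^{r-i}x_{a_1}\cdots x_{a_i})=\sym{\mathbf a,1,1}+2\sym{\mathbf a,1}+\sym{\mathbf a}\in K,
\]
where the empty symbol is $0$. These classes are well defined by Lemma \ref{lem:regular}(4): the first two types have gcd $1$, and the third has codimension at least $2$. By Lemma \ref{lem:regular}(3), $\Theta$ vanishes on the monomial multiples of the defining relations. So it is defined on the degree $r$ part of $\mathcal R$.

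The pyramid $\Pyr^{k+2}(P)$ is partitioned into the open joins of a simplex of our decomposition with a subset of the $k+2$ apexes, where one of the two may be empty. These joins are regular, and each apex adds an entry $1$ to the type. Hence
\[
[\Pyr^{k+2}(P)]=\Theta(y_1^ks_P)=\Theta(y_1^ks_Q)=[\Pyr^{k+2}(Q)].
\]
Both pyramids contain a segment between two lattice points, so they have $D=\N$. Theorem \ref{thm:cancel} completes the proof.
\end{proof}

\begin{corollary}\label{cor:stable}
If a rational polytope $P$ has a polynomial Ehrhart function, then for all large $m$ we have $\Pyr^m(P)\sim Q$ for some finite disjoint union $Q$ of open integral simplices.
\end{corollary}

\begin{proof}
Expand $\ehr_P$ in the basis $\binom{t-1}{j}$. This gives $1+\sum_{t\ge1}\ehr_P(t)z^t=f(X_1(z))$, where $f\in\Z[X]$ has degree $n+1$ and is positive on $[0,\infty)$. By P\'olya's theorem \cite[Section 2.24]{hlp}, $(1+X)^kf(X)$ has positive coefficients for large $k$. By Lemma \ref{lem:ring}, $y_1^ks_P=y_1^kh^{n+1}f(x_1/h)$ for large $k$. Applying $\Theta$ gives $[\Pyr^{k+2}(P)]=[Q]$, where $Q$ is a disjoint union of open regular simplices of types $(1,\dots,1)$. At least one is full-dimensional, so $D^\circ(Q)=\N$ and Theorem \ref{thm:cancel} applies.
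\end{proof}

\section{Further Questions}\label{sec:questions}

We close with three problems that our arguments do not settle.

\begin{enumerate}
\item Is discrete equidecomposability of rational polytopes decidable for $n\ge3$, and can irrational pieces help there? For rational pieces, Theorem \ref{thm:cancel} reduces the question to deciding equality in $K_D$. The higher-rank symbols of \cite{kpt} are natural candidates for vertex invariants.

\smallskip
\item The polygons in Example \ref{ex:holes} are not convex. Do conditions (i)--(iii) imply (iv) for convex polygons?

\smallskip
\item Can the number of pyramids in Theorem \ref{thm:main3} be bounded in terms of $n$ alone?
\end{enumerate}

\end{document}
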